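\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{hyp*}{Hyp(B)}

\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Zp}{\mathbb{Z}_p}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fQ}{\mathfrak{Q}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\Gal}{\mathrm{Gal}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Frob}{\mathrm{Frob}}
\newcommand{\cyc}{\mathrm{cyc}}
\newcommand{\loc}{\mathrm{loc}}
\newcommand{\inv}{\mathrm{inv}}
\DeclareMathOperator{\Char}{ch}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\length}{length}

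\title[Selmer groups over an imaginary biquadratic field]
{Tame norms and Selmer groups of characters over an imaginary biquadratic field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Consider a character of an imaginary biquadratic field $F$ whose induction to $\Q$ comes from a pair of CM modular forms. Lamplugh bounded its Selmer group over the $\Z_p^3$-extension of $F$ by Hida's $p$-adic $L$-function. We give a shorter proof, which uses Beilinson--Flach classes over cyclotomic fields only, and needs neither Kolyvagin derivatives nor a specialisation argument. It also removes one hypothesis and the auxiliary factor in the bound.
\end{abstract}

\maketitle

\section{Introduction}

Let $p\geq 5$ be a prime which splits completely in an imaginary biquadratic field $F$, and let $K$ and $K'$ be the imaginary quadratic subfields of $F$. Embeddings of $\overline{\Q}$ into $\C$ and $\C_p$ are fixed throughout. They single out a complex conjugation $\varrho$, a decomposition group $D_p\subset G_F$, and primes $\fp$ of $K$ and $\fp'$ of $K'$. Number the primes of $F$ above $p$ so that $\fp\cO_F=\fp_1\fp_2$ and $\fp'\cO_F=\fp_1\fp_3$, and put $\Sigma=\{\fp_1,\fp_2\}$ and $\Sigma'=\{\fp_3,\fp_4\}$. Every $p$-adic CM type of $F$ is of the form $\Sigma$ for suitable choices.

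Let $F_\infty$ be the $\Z_p^3$-extension of $F$, let $G=\Gal(F_\infty/F)$, and let $\Lambda=\cO[[G]]$, where $\cO$ is the ring of integers of a sufficiently large finite extension $L$ of $\Q_p$. The $p$-adic cyclotomic character is $\varepsilon$, its Teichm\"uller part is $\omega$, and a bar over a character denotes reduction to the residue field. Let $\sigma$ and $\sigma'$ generate $\Gal(F/K)$ and $\Gal(F/K')$, and write $\vartheta^g$ for the conjugate of a character $\vartheta$ of $G_F$ by $g\in\Gal(F/\Q)$. We study characters $\vartheta:G_F\to\cO^\times$ of the following kind.

\begin{hyp*}
(i) $\vartheta$ is the product of the restrictions to $G_F$ of characters $\chi$, $\chi'$ and $\nu$. Here $\chi$ and $\chi'$ are attached to algebraic Hecke characters of $K$ and $K'$, with conductors prime to $p$ and infinity types $(a,0)$ and $(a',0)$ for some integers $a,a'$, and $\nu$ is a continuous character of $\Gal(\Q(\mu_{p^\infty})/\Q)$. (ii) On $D_p$, the character $\overline\vartheta$ differs from both $\overline\vartheta^{\sigma}$ and $\overline\vartheta^{\sigma'}$.
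\end{hyp*}

The characters $\chi$ and $\chi'$ lie in CM Hida families. Let $I(\chi)$ be the congruence ideal of the first family, and let $L_p(\vartheta)\in I(\chi)^{-1}\Lambda$ be Hida's three variable Rankin--Selberg $p$-adic $L$-function of the pair; see Section \ref{secES}.

For a character $\theta:G_F\to\cO^\times$ of finite order prime to $p$, let $F'_\infty$ be the composite of $F_\infty$ and the field cut out by $\theta$. Let $X^{\Sigma'}_\Sigma(F'_\infty)$ be the Galois group of the largest abelian pro-$p$ extension of $F'_\infty$ that is unramified away from $\Sigma'$ and completely split above $\Sigma$. A superscript $\theta$ denotes the $\theta$-component after tensoring with $\cO$.

\begin{theorem}\label{thm1}
If $\vartheta=\theta^{-1}\varepsilon$ satisfies Hyp(B), then the $\Lambda$-module $X^{\Sigma'}_\Sigma(F'_\infty)^\theta$ is finitely generated and torsion, and
$$
\Char X^{\Sigma'}_\Sigma(F'_\infty)^\theta \text{ divides } I(\chi)L_p(\vartheta).
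$$
\end{theorem}

This is a special case of Theorem \ref{mainthm}, which applies to every $\vartheta$ satisfying Hyp(B). The two theorems contain Theorems 1.1 and 6.1 of Lamplugh \cite{La}. Our $L_p(\vartheta)$ is his $L_{p,i}$ with the origin placed at $\vartheta$. (Twisting $\vartheta$ by a character of $G$ changes the Selmer group and the $L$-function by the same automorphism of $\Lambda$; such twists are made in \cite[\S4.2 and the end of \S6]{La}.) Hyp(B) follows from his Hyp(A), and omits his condition that two kernels be distinct. His general bound also carries an auxiliary factor $\delta_c$, which he removes under a condition on the nebentypus characters. We remove it in all cases.

The proof in \cite{La} first builds a new Euler system over $K$, by varying the tame level of one Hida family as in \cite{LLZ2}. It then applies a modified form of Rubin's machinery \cite{Ru} to each twist of this system over a $\Z_p^2$-extension, and assembles the resulting bounds by a specialisation theorem. None of these three steps occurs here. We take the classes of Kings, Loeffler and Zerbes \cite{KLZ} over $\Q(\mu_m)$ as they stand, with the explicit reciprocity law that \cite{La} also uses. The bounds for Selmer groups in \cite{KLZ} are not used, and would not suffice. They require an element of $G_{\Q(\mu_{p^\infty})}$ with a one-dimensional fixed space, and under Hyp(A) this group may act through $\mathrm{SO}_4$, which has no such element.

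Our argument runs as follows. The relevant cohomology is computed by an $r\times(r+1)$ matrix $M$ over $\Lambda$, and the Beilinson--Flach class is a vector $z$ with $Mz=0$. The bound amounts to the statement that $z$ is a multiple of the vector of maximal minors of $M$. This would follow from Cramer's rule if the minors were coprime. Now $z$ is a norm from many tame cyclotomic extensions, so the equation $Mz=0$ deforms over a power series ring $\Lambda[[Y_1,\dots,Y_s]]$. The first order terms of the deformed matrix depend only on the Frobenius elements of the auxiliary primes. We choose these so that the deformed minors are coprime, apply Cramer's rule, and put $Y_1=\dots=Y_s=0$.

This method has recent precedents. Tame deformations, and the use of commutators to prescribe their first order terms, appear in preprints of OpenAI \cite{OA1,OA2}, and were applied to the main conjecture for elliptic curves by Fan and Wan; for these attributions we rely on the accounts of Burungale--Tian \cite{BT} and Xu \cite{Xu}. The closest work is \cite{Xu}, which combines tame norms, Bockstein maps and maximal minors to bound $H^2$ of a residually absolutely irreducible representation. It does so at the height one prime above $p$ of the cyclotomic Iwasawa algebra, and uses Rubin's theorem at the other primes. Here we treat all height one primes of $\Lambda$ alike, including a possible prime where the representation is self-dual. We also allow the induced residual representation to be reducible, and use a tame variable to remove $\delta_c$. We prove all that we need of the method. Earlier, Gras \cite{Gr} deduced the real abelian main conjecture from norm relations at inert auxiliary primes, assuming a capitulation conjecture. The passage to the limit is in the style of Taylor--Wiles \cite{TW}. For the opposite divisibility see Hsieh \cite{Hs}, and for a different Euler system for self-dual characters of $F$ see Do \cite{Do}.

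\section{Notation and Preliminaries}

From now on $\vartheta$ satisfies Hyp(B). Frobenius elements are arithmetic, and $D_v$ is a decomposition group at $v$. For a character $\alpha$ with values in a ring $B$, we write $B(\alpha)$ for the associated free module of rank one. We fix a basis of $\Zp(1)$, so that $B(1)=B(\varepsilon)$. Let $\fm$ be the maximal ideal of $\Lambda$, let $[g]$ be the image of $g\in G_F$ in $G$, and put
$$
\Psi(g)=\vartheta(g)[g]^{-1},\qquad T=\Lambda(\Psi).
$$

\subsection{Characters modulo a height one prime}
Let $\Gamma$ and $\Gamma'$ be the Galois groups of the $\Zp$-extensions of $K$ and $K'$ unramified outside $\fp$ and $\fp'$, and let $\Gamma_\cyc$ be that of the $\Zp$-extension of $\Q$. By class field theory $G$ is a product of three copies $G_0,G_1,G_2$ of $\Zp$, on which $\Gal(F/\Q)$ acts by the trivial character and the quadratic characters of $K$ and $K'$. The factor $G_1$ dies in $\Gamma'\times\Gamma_\cyc$, and $G_2$ dies in $\Gamma\times\Gamma_\cyc$. Ramification at $\overline{\fp}$ shows that $G$ maps onto $\Gamma\times\Gamma_\cyc$, so $G_1$ maps onto $\Gamma$. Likewise $G_2$ maps onto $\Gamma'$. Thus restriction identifies $G$ with $\Gamma\times\Gamma'\times\Gamma_\cyc$.

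Let $S$ consist of the primes of $F$ above $p$, the primes at which $\vartheta$ ramifies, and finitely many further primes $v$ with $\overline\vartheta(\Frob_v)\neq\overline\omega(\Frob_v)$, chosen so that the $S$-class number of $F$ is prime to $p$. The Chebotarev theorem allows this, since $\overline\vartheta\,\overline\omega^{-1}$ is non-trivial by Hyp(B)(ii) and has order prime to $p$.

Given a height one prime $\fQ$ of $\Lambda$, we put $R=\Lambda/\fQ$ and $R_n=R/\fm^nR$, and let $\kappa$ be the fraction field of $R$. The ring $R$ is a Gorenstein domain of dimension three, as $\fQ$ is principal. Let $\psi:G_F\to R^\times$ be the reduction of $\Psi$, and let $\psi^*=\varepsilon\psi^{-1}$.

\begin{lemma}\label{generic}
(1) The character $\psi$ is non-trivial on $D_v$ for all $v\mid p$, and $\psi^*$ is non-trivial on $D_v$ for all $v\in S$.

(2) Let $g\in\Gal(F/\Q)$. If $\psi^g=\psi$ then $g=1$, and if $\psi^g=\psi^*$ then $g=\varrho$.
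\end{lemma}

\begin{proof}
No closed subgroup of $G$ of rank at least two maps into the image of $\cO$ in $R$. Otherwise $R$ would be finite over a quotient of a power series ring in one variable over $\cO$, contradicting $\dim R=3$.

For $v\mid p$ the image of $D_v$ in $G$ has rank two, because the primes above $p$ are finitely decomposed in the $\Z_p^2$-extension of $K$. This proves (1) for such $v$. Suppose that $v\nmid p$, that $\vartheta$ ramifies at $v$, and that $\psi^*$ is trivial on $D_v$. The action of inertia shows that $\fQ\cap\cO\neq0$, so $R$ is the completed group ring of $G$ over the residue field. But $[\Frob_v]\neq1$, so $\psi^*(\Frob_v)\neq1$, a contradiction. The remaining primes of $S$ were chosen to satisfy (1).

If $\psi^g=\psi$, then $(g-1)G$ maps into the image of $\cO$. This excludes $g=\varrho$, for which the rank is two, while Hyp(B)(ii) excludes $\sigma$ and $\sigma'$. If $\psi^g=\psi^*$, then the same holds for $(g+1)G$, which has rank $3,2,2$ for $g=1,\sigma,\sigma'$.
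\end{proof}

\subsection{Selmer complexes}\label{secSC}
Let $U\supset S$ be a finite set of finite primes of $F$, and let $G_{F,U}$ be the Galois group of the maximal extension unramified outside $U$. Let $B$ be a complete Noetherian local ring with finite residue field of characteristic $p$, and let $A$ be a free $B$-module of rank one with a continuous action of $G_{F,U}$. For a non-empty proper subset $P$ of $U$, define a complex of continuous cochains by
$$
C^i_P(U,A)=C^i(G_{F,U},A)\oplus\bigoplus_{v\in P}C^{i-1}(D_v,A),\qquad
d(x,(x_v))=(dx,(x|_{D_v}-dx_v)).
$$
A cocycle is thus a global cocycle $x$ together with a trivialisation $x_v$ at each $v\in P$. The cohomology fits into exact sequences
\begin{equation}\label{les}
\bigoplus_{v\in P}H^{i-1}(F_v,A)\to H^i_P(U,A)\to H^i(G_{F,U},A)\to\bigoplus_{v\in P}H^i(F_v,A).
\end{equation}
We use three standard facts.

\subsubsection*{Duality}
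By Poitou--Tate duality in the form of \cite[Theorem 6.3.4]{Ne}, the Pontryagin dual of $H^i_P(U,A)$ is $H^{3-i}_{U\setminus P}(U,A^\vee(1))$, where $A^\vee$ is the Pontryagin dual of $A$. Since $H^0_P$ and $H^0_{U\setminus P}$ vanish, only the degrees $1$ and $2$ occur. If $B$ is Gorenstein and $A^*=\Hom_B(A,B)$, the same theorem gives
\begin{equation}\label{dual}
H^1_{U\setminus P}(U,A^*(1))\cong\Hom_B(H^2_P(U,A),B).
\end{equation}
The pairing is given, for any $B$, by the usual formula
\begin{equation}\label{pairing}
\langle b,y\rangle=\sum_{v\in P}\inv_v(b_v\cup y-e)+\sum_{v\in U\setminus P}\inv_v(b\cup y_v-e),
\end{equation}
where $e\in C^2(G_{F,U},B(1))$ is any cochain with $de=b\cup y$. It commutes with passage to quotients of $B$.

\subsubsection*{Models}
The global and local cochain complexes of $A$ are perfect over $B$, and their derived tensor products with a finitely generated $B$-module $B'$ are the cochain complexes of $A\otimes_BB'$ \cite[Proposition 1.6.5]{FK}. The same therefore holds for $C_P(U,A)$. When $P=\{\fp_4\}$, Tate's formulae give the Euler characteristic $-2+1=-1$. Hence $C_{\fp_4}(U,A)$ is quasi-isomorphic to a complex
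$$
B^{r+1}\xrightarrow{\ M\ }B^r
$$
in degrees $1$ and $2$, with the entries of $M$ in the maximal ideal. We call $M$ a \emph{model}. By Nakayama's lemma, a quasi-isomorphism between two such complexes is an isomorphism.

\subsubsection*{Enlarging $U$}
Let $\lambda\notin U$ be a prime of norm congruent to $1$ modulo $p$, such that $\Frob_\lambda-1$ is invertible on $A$. Then inflation $C_P(U,A)\to C_P(U\cup\{\lambda\},A)$ is a quasi-isomorphism, since its cone is computed by $\Frob_\lambda-1$ acting on $A(-1)$. A cocycle $y$ as in \eqref{pairing} has the unique trivialisation
\begin{equation}\label{ylambda}
y_\lambda=(\Frob_\lambda-1)^{-1}y(\Frob_\lambda)
\end{equation}
at $\lambda$. With this choice inflation preserves \eqref{pairing}, because the new term is the invariant of an unramified $2$-cocycle.

\section{The Euler system}\label{secES}

\subsection{Families of CM modular forms}
Let $\boldsymbol\chi$, $\boldsymbol\chi'$ and $\boldsymbol\nu$ be the products of $\chi$, $\chi'$ and $\nu$ with the inverses of the tautological characters into $\Gamma$, $\Gamma'$ and $\Gamma_\cyc$. Then $\Psi=\boldsymbol\chi\boldsymbol\chi'\boldsymbol\nu$ on $G_F$, so that
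\begin{equation}\label{tensor}
\Ind_K^\Q\boldsymbol\chi\ \widehat\otimes\ \Ind_{K'}^\Q\boldsymbol\chi'\ \widehat\otimes\ \boldsymbol\nu\cong\Ind_F^\Q T.
\end{equation}
The series $\mathbf f=\sum\boldsymbol\chi(\mathfrak a)q^{\mathrm N\mathfrak a}$, summed over the ideals prime to $\fp$ and to the conductor, is a primitive Hida family over $\cO[[\Gamma]]$. Its congruence ideal is $I(\chi)\neq0$. Define $\mathbf g$ from $\boldsymbol\chi'$ in the same way, and let $N$ be the product of the two tame levels.

By Hyp(B)(ii), the residual representation $\Ind_K^\Q\overline\chi$ is absolutely irreducible and $p$-distinguished. So the Galois module $M(\mathbf f)^*$ of \cite{KLZ} is free of rank two over its Hecke algebra \cite[Proposition 4.1.1]{EPW}. After base change to $\cO[[\Gamma]]$ it has the same traces as $\Ind_K^\Q\boldsymbol\chi$, and residually absolutely irreducible representations are determined by their traces \cite{Ca}. Its unramified quotient $\mathscr F^-$ at $p$ is the summand belonging to $\overline\fp$, since the other summand is ramified. The same applies to $\mathbf g$. Thus \eqref{tensor} is the three variable representation of \cite{KLZ} with scalars extended to $\Lambda$, and its local subquotients $\mathscr F^{-+}$ and $\mathscr F^{--}$ are the summands belonging to $\fp_3$ and $\fp_4$.

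We define $L_p(\vartheta)$ to be the image of Hida's $p$-adic $L$-function for $(\mathbf f,\mathbf g)$ \cite[\S7.7]{KLZ} under the same extension of scalars. It is not zero. Indeed, take specialisations $f,g$ coming from level prime to $p$, with weights $k\gg k'$, and an integer $s$ in the appropriate class modulo $p-1$ with $(k+k')/2<s<k$. The value there is a non-zero multiple of $L(f,g,s)$, whose Euler product converges absolutely.

\subsection{Beilinson--Flach classes}
Let $m$ be a squarefree product of primes $\ell\nmid Np$ which split completely in $F$. Let $H$ be a quotient of $\Gal(\Q(\mu_m)/\Q)=(\Z/m\Z)^\times$ of $p$-power order, and write $[\,\cdot\,]_H$ for the projection to $H$. Let $T_H$ be $\Lambda[H]$ with $g\in G_F$ acting by $\Psi(g)[g]_H^{-1}$. By \eqref{tensor} and Shapiro's lemma, the class ${}_c\mathcal{BF}^{\mathbf f,\mathbf g}_m$ of \cite[\S8.1]{KLZ} gives a class
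$$
{}_cz_{m,H}\in H^1(F,T_H)
$$
for each integer $c>1$ prime to $6Npm$. For $m=1$ we write ${}_cz\in H^1(F,T)$. In this notation, the published properties that we need read as follows.

\begin{theorem}[Kings, Lei, Loeffler, Zerbes]\label{BF}
\leavevmode
\begin{enumerate}
\item The localisation of ${}_cz_{m,H}$ at $\fp_4$ is zero.
\item The image of ${}_cz_{m,H}$ in $H^1(F,T)$ is $\prod_{\ell\mid m}E_\ell\cdot{}_cz$, where $E_\ell\in\Lambda$ is congruent modulo $\ell-1$ to a unit times $\prod_{\lambda\mid\ell}(1-\ell^{-1}\Psi(\Frob_\lambda))$.
\item For $c,d>1$ prime to $6Npm$, we have $\delta_{d,H}\cdot{}_cz_{m,H}=\delta_{c,H}\cdot{}_dz_{m,H}$. Here $\delta_{c,H}=c^2-\xi(c)[c]_H^2$, for a fixed continuous character $\xi:(\Z/N\Z)^\times\times\Z_p^\times\to\Lambda^\times$.
\item There is a $\Lambda$-linear map $\mathcal L:H^1(F_{\fp_3},T)\to I(\chi)^{-1}\Lambda$ with $\mathcal L(\loc_{\fp_3}({}_cz))=\delta_cL_p(\vartheta)$, where $\delta_c=c^2-\xi(c)$.
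\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is \cite[Proposition 8.1.7]{KLZ}, and (2) is \cite[Theorem 8.1.3(a) and Remark 8.1.4]{KLZ}. Part (3) is the dependence of the classes on $c$; see \cite[Proposition 2.7.5]{LLZ1} and \cite[\S5]{KLZ}. Part (4) is the explicit reciprocity law \cite[Theorems 8.2.3 and 10.2.2]{KLZ}, with a unit absorbed into $\mathcal L$.
\end{proof}

The element $\xi(c)$ is the product of two diamond operators and the square of the cyclotomic automorphism $\zeta\mapsto\zeta^c$. It is a constant times an element of $G$ with non-trivial image in $\Gamma_\cyc$, so $\delta_c\neq0$.

\begin{lemma}\label{inSel}
Let $U=S\cup\{\lambda\mid m\}$. Then $H^1_{\fp_4}(U,T_H)$ is a submodule of $H^1(F,T_H)$, and it contains ${}_cz_{m,H}$.
\end{lemma}

\begin{proof}
Inertia at $\fp_4$ acts on the free $\Lambda$-module $T_H$ by a non-trivial character. So $H^0(F_{\fp_4},T_H)=0$, and \eqref{les} gives the first claim. For $v\notin U$, the restriction of any class to inertia at $v$ lies in $T_H(-1)^{\Frob_v=1}$. This is zero, as $\Frob_v^{|H|}$ acts by an element of $\Lambda$ other than $1$. Now apply Theorem \ref{BF}(1).
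\end{proof}

\section{Choice of auxiliary primes}\label{secaux}

\subsection{Admissible primes}
Let $\Omega_n$ be generated over $F$ by $\mu_{p^n}$ and the $p^n$-th roots of the rational primes below $S$, and let $\Omega=\bigcup_n\Omega_n$. Put
$$
\cA=\{\tau\in G_\Omega:\ \overline\vartheta^g(\tau)\neq1\text{ for all }g\in\Gal(F/\Q)\}.
$$

\begin{lemma}\label{nonempty}
The set $\cA$ is not empty.
\end{lemma}

\begin{proof}
No $\overline\vartheta^g$ is a power of $\overline\omega$, by Hyp(B)(ii). As $\Omega/F(\mu_p)$ is pro-$p$, each $\overline\vartheta^g$ is therefore non-trivial on $G_\Omega$. Regard $\overline\vartheta$, $\overline\vartheta^\varrho$, $(\overline\vartheta^\sigma)^{-1}$ and $(\overline\vartheta^{\sigma'})^{-1}$ as complex characters $\alpha_1,\dots,\alpha_4$ of $G_\Omega$. Their product is trivial by Hyp(B)(i). So the terms with a minus sign in the expansion of $\prod_i(1-\alpha_i)$ are the characters $\alpha_i^{\pm1}$, which have mean zero. The product thus has positive mean, and is non-zero at some $\tau$.
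\end{proof}

Call a prime $\ell\nmid 6N$, not below $S$, \emph{$n$-admissible} if it splits completely in $\Omega_n$ and $\overline\vartheta(\Frob_\lambda)\neq1$ for all $\lambda\mid\ell$. Here $n\geq1$. For such a prime, $E_\ell$ is a unit of $\Lambda$, and the primes $\lambda\mid\ell$ may be added to $S$ as in Section \ref{secSC}. Moreover every homomorphism $\eta:\Gal(\Q(\mu_\ell)/\Q)\to\Z/p^n\Z$ vanishes on $D_v$ for $v\in S$, because the primes below $S$ are $p^n$-th powers modulo $\ell$.

\subsection{A reciprocity computation}
Fix a height one prime $\fQ$, and put
$$
\cX=H^1_{\fp_4}(S,R(\psi)),\qquad \cY=H^1_{S\setminus\{\fp_4\}}(S,R(\psi^*)).
$$
Let $x$ and $y$ be cocycles representing elements of $\cX$ and $\cY$. At each $v\in S$ one of them is a coboundary, so $x\cup y$ is locally trivial. The map $H^2(G_{F,S},R(1))\to\bigoplus_{v\in S}H^2(F_v,R(1))$ is injective: this holds for each $R_n$ by class field theory and our condition on the $S$-class number, and it passes to the limit. We may therefore choose $w\in C^1(G_{F,S},R(1))$ with $dw=-x\cup y$, that is,
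\begin{equation}\label{w}
w(ab)=w(a)+\varepsilon(a)w(b)+x(a)\psi^*(a)y(b).
\end{equation}
Fix representatives in $G_\Q$ for the elements of $\Gal(F/\Q)$, two of them being $1$ and $\varrho$. Sums over $g$ are taken over these representatives. Whenever the denominators are units, and in particular for $\tau\in\cA$, put
$$
\Phi(\tau)=\frac{x(\tau)\psi^*(\tau)y(\tau)}{\psi^*(\tau)-1}-w(\tau),\qquad
h_{x,y}(\tau)=\sum_g\varepsilon(g)^{-1}\Phi(g\tau g^{-1})\in R.
$$

\begin{prop}\label{recip}
Fix $\tau\in\cA$, an integer $n\geq1$, and finitely many triples $(x,y,w)$ as above. For infinitely many $n$-admissible primes $\ell$ there is a surjection $\eta:\Gal(\Q(\mu_\ell)/\Q)\to\Z/p^n\Z$ such that each triple satisfies
$$
\langle(\eta\cup x,0),y\rangle=h_{x,y}(\tau)\quad\text{in }R_n.
$$
Here $(\eta\cup x,0)$ is viewed in $H^2_{\fp_4}(U,R_n(\psi))$, where $U$ consists of $S$ and the primes above any finite set of $n$-admissible primes containing $\ell$.
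\end{prop}

\begin{proof}
Choose a finite Galois extension of $\Q$ containing $\Omega_n$, through which $\psi$ and all the $x,y,w$ factor modulo $\fm^n$. By the Chebotarev theorem, infinitely many $\ell$ have a Frobenius element $\phi$ which agrees with $\tau$ on this field. All but finitely many are $n$-admissible. Let $D\subset G_F$ be the decomposition group at $\ell$ in which $\phi$ was taken.

Any surjection $\eta$ is totally ramified at $\ell$. By local duality we may scale it by a unit so that $\inv(\eta\cup u)=u(\phi)$ for every unramified homomorphism $u:D\to R_n(1)$. The groups $gDg^{-1}$ are decomposition groups at the four primes of $F$ above $\ell$. Conjugation by $g$ fixes $\eta$ and acts on $R_n(1)$ by $\varepsilon(g)$. So on $gDg^{-1}$ the formula becomes
\begin{equation}\label{localinv}
\inv(\eta\cup u)=\varepsilon(g)^{-1}u(g\phi g^{-1}).
\end{equation}

In \eqref{pairing} we may take $e=\eta\cup w$. The terms at $v\in S$ vanish, since $\eta$ vanishes on $D_v$. The term at $\lambda\in U\setminus S$ is $\inv_\lambda(\eta\cup u_\lambda)$, where $u_\lambda=x\cup y_\lambda-w$. This $u_\lambda$ is an unramified cocycle with values in the trivial $D_\lambda$-module $R_n(1)$, and $u_\lambda(\Frob_\lambda)=\Phi(\Frob_\lambda)$ by \eqref{ylambda}. If $\lambda\nmid\ell$, then $\eta$ is unramified too, and the term is zero. By \eqref{localinv}, the other four terms add up to $h_{x,y}(\phi)$, which equals $h_{x,y}(\tau)$ in $R_n$.
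\end{proof}

\subsection{Varying the Frobenius element}
Fix a model $M$ of $C_{\fp_4}(S,T)$. By base change and \eqref{dual}, $\cX$ and $\cY$ are the right and left kernels of $M$ over $R$. So $\cX_\kappa=\cX\otimes\kappa$ and $\cY_\kappa=\cY\otimes\kappa$ have dimensions $t+1$ and $t$, for some $t\geq0$. Recall that a \emph{Hankel matrix} is one whose $(i,j)$ entry depends only on $i+j$.

\begin{prop}\label{span}
There are $x_0,\dots,x_t\in\cX$ and $y_0,\dots,y_{t-1}\in\cY$, forming bases of $\cX_\kappa$ and $\cY_\kappa$, such that the $\kappa$-span of the matrices
$$
h(\tau)=(h_{x_j,y_i}(\tau))_{i,j},\qquad\tau\in\cA,
$$
contains every $t\times(t+1)$ Hankel matrix. The representing cocycles and the cochains $w$ may be chosen arbitrarily.
\end{prop}

\begin{proof}
Let $\cN\subset G_F$ be the common kernel of $\varepsilon$ and the $\psi^g$. It is normal in $G_\Q$. For $f\in V=\Hom(\cN,\kappa)$ and $g\in G_\Q$, put $f^g(a)=f(gag^{-1})$. For a character $\alpha$ of $G_F$, let $V_\alpha$ be the space of $f$ with $f^g=\alpha(g)f$ for all $g\in G_F$. The sum of these spaces is direct, and $f\mapsto f^g$ carries $V_\alpha$ to $V_{\alpha^g}$. Fix $\tau\in\cA$, using Lemma \ref{nonempty}.

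Restriction to $\cN$ embeds $\cX_\kappa$ in $V_\psi$ and $\cY_\kappa$ in $V_{\psi^*}$. Indeed, $\cX$ and $\cY$ inject into global cohomology by \eqref{les} and Lemma \ref{generic}(1). A cocycle $x$ vanishing on $\cN$ factors through the abelian group $G_F/\cN$, and then $x(a\tau)=x(\tau a)$ shows that it is the coboundary of $x(\tau)/(\psi(\tau)-1)$. The same holds for $y$.

Choose the bases so that $x_i=y_i^\varrho$ for $i<t_0$, and so that these $t_0$ elements span $\cX_\kappa\cap\cY_\kappa^\varrho$. A common scaling puts the bases in $\cX$ and $\cY$. The $x_j$, together with the $y_i^\varrho$ for $i\geq t_0$, are then linearly independent.

Let $\gamma=aba^{-1}b^{-1}$ with $a,b\in\cN$. As $\Omega/F(\mu_{p^\infty})$ is abelian, $\gamma\tau$ lies in $\cA$. For each triple $(x,y,w)$ we have $x(\gamma)=y(\gamma)=0$. Applying \eqref{w} to $ab=\gamma ba$ and to $\gamma\tau$ gives
$$
\Phi(\tau)-\Phi(\gamma\tau)=w(\gamma)=x(a)y(b)-y(a)x(b).
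$$
The same holds after conjugating $a$, $b$ and $\tau$ by $g$.

Now let $(\mu_{ij})$ be a linear form which kills $h(\tau')$ for all $\tau'\in\cA$. We must show that it kills the Hankel matrices. It kills $h(\tau)-h(\gamma\tau)$ for all $a$ and $b$, so
$$
\sum_{i,j}\mu_{ij}\sum_g\varepsilon(g)^{-1}\bigl(x_j^g\otimes y_i^g-y_i^g\otimes x_j^g\bigr)=0\quad\text{in }V\otimes_\kappa V.
$$
Take the component in $V_\psi\otimes V_{\psi^*}$. By Lemma \ref{generic}(2), the first term in the bracket contributes only if $g=1$, and the second only if $g=\varrho$ and $\psi^\varrho=\psi^*$. If $\psi^\varrho\neq\psi^*$, we obtain $\sum\mu_{ij}\,x_j\otimes y_i=0$, and all the $\mu_{ij}$ vanish. If $\psi^\varrho=\psi^*$, we use $\varepsilon(\varrho)=-1$ and apply $\varrho$ to the second factor, to obtain
$$
\sum_{i,j}\mu_{ij}\bigl(x_j\otimes y_i^\varrho+y_i^\varrho\otimes x_j\bigr)=0.
$$
By the choice of bases, $\mu_{ij}=-\mu_{ji}$ for $i,j<t_0$, and every other $\mu_{ij}$ is zero. Since $p\neq2$, such a form kills all Hankel matrices.
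\end{proof}

\section{Deformations of matrices}

For an $r\times(r+1)$ matrix $M$, let $\Delta(M)$ be the column vector of its maximal minors with alternating signs, so that $M\Delta(M)=0$. If $r=0$, then $\Delta(M)=1$.

\begin{lemma}\label{minors}
Let $A$ be a discrete valuation ring with residue field $\kappa$. Let $\mathbf M$ be an $r\times(r+1)$ matrix over $A[[Y_1,\dots,Y_s]]$, whose reduction over $\kappa$ is
$$
M_0+\sum_kY_kB_k+(\text{terms of degree at least }2).
$$
Let $x_0,\dots,x_t$ and $y_0,\dots,y_{t-1}$ be bases of the right and left kernels of $M_0$. Suppose that the span of the $s$ matrices $(y_iB_kx_j)_{i,j}$ contains every Hankel matrix. Then $\Delta(\mathbf M)$ is non-zero and generates the kernel of $\mathbf M$.
\end{lemma}

\begin{proof}
Let $Q$ be the $t\times(t+1)$ matrix with entry $Z_1$ where $i+j=t-1$, entry $Z_2$ where $i+j=t$, and zeros elsewhere. By hypothesis we can substitute linear forms in $Z_1,Z_2$ for the $Y_k$ so that $\sum_kY_k(y_iB_kx_j)$ becomes $Q$. This defines a local homomorphism $A[[Y_1,\dots,Y_s]]\to\kappa[[Z_1,Z_2]]$. After constant changes of bases, the image of $\mathbf M$ is
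$$
\begin{pmatrix}1_{r-t}+O_1&O_1\\O_1&Q+O_2\end{pmatrix},
$$
where $O_i$ stands for terms of degree at least $i$. Row and column operations turn this into the block sum of $1_{r-t}$ and a matrix $Q+O_2$, without changing the ideal of maximal minors.

Deleting the last or the first column of $Q$ leaves the determinant $\pm Z_1^t$ or $\pm Z_2^t$. So that ideal contains two power series with coprime initial forms, and lies in no proper principal ideal. It follows that the entries of $\Delta(\mathbf M)$ have no common non-unit factor. In particular $\mathbf M$ has rank $r$, so its kernel over the fraction field is spanned by $\Delta(\mathbf M)$. The lemma follows because $A[[Y_1,\dots,Y_s]]$ is a unique factorisation domain.
\end{proof}

\section{Bounding Selmer groups}

Fix $c>1$ prime to $6Np$, and keep the model $M$ of $C_{\fp_4}(S,T)$. By Lemma \ref{inSel} we may regard ${}_cz$ as a vector in $\ker M\subset\Lambda^{r+1}$.

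\begin{prop}\label{key}
For every height one prime $\fQ$ of $\Lambda$, we have ${}_cz\in\delta_c\Lambda_\fQ\cdot\Delta(M)$.
\end{prop}

\begin{proof}
Take $x_j$ and $y_i$ as in Proposition \ref{span}. Choose $\tau_1,\dots,\tau_s\in\cA$, with $s\geq1$, such that the span of the $h(\tau_k)$ contains the Hankel matrices. Write $Y=(Y_1,\dots,Y_s)$.

\emph{Finite level.} Let $n\geq1$. Applying Proposition \ref{recip} to each $\tau_k$ and all pairs $(x_j,y_i)$, we obtain distinct $n$-admissible primes $\ell_1,\dots,\ell_s$ not dividing $c$, and characters $\eta_1,\dots,\eta_s$. Put $m=\ell_1\cdots\ell_s$ and $U=S\cup\{\lambda\mid m\}$, and let $H\cong(\Z/p^n\Z)^s$ be the quotient of $(\Z/m\Z)^\times$ defined by the $\eta_k$. The rule $[g]_H^{-1}\mapsto\prod_k(1+Y_k)^{\eta_k(g)}$ identifies $\Lambda[H]$ with $\Lambda[[Y]]/J_n$, where $J_n$ is generated by the elements $(1+Y_k)^{p^n}-1$.

Let $M_n$ be a model of $C_{\fp_4}(U,T_H)$. Its value at $Y=0$ is a model of $C_{\fp_4}(U,T)$, and inflation makes this isomorphic to $M$. Lifting bases along the isomorphism, we may assume that $M_n(0)=M$. Let $B_{n,k}$ be the coefficient of $Y_k$ in $M_n$, which is well defined modulo $p^n$.

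The module $T_H$ has the quotient $R_n[Y_k]/(Y_k^2)$, on which $G_F$ acts by $\psi\cdot(1+\eta_kY_k)$. This is an extension of $R_n(\psi)$ by itself, and so gives a connecting map
$$
H^1_{\fp_4}(U,R_n(\psi))\to H^2_{\fp_4}(U,R_n(\psi)).
$$
On the model this map is $x\mapsto B_{n,k}x$. On cochains it is $x\mapsto(\eta_k\cup x,0)$, because $\eta_k$ vanishes on $D_{\fp_4}$. Since \eqref{pairing} is compatible with reduction and inflation, Proposition \ref{recip} gives
\begin{equation}\label{firstorder}
(y_iB_{n,k}x_j)_{i,j}=h(\tau_k)\quad\text{over }R_n.
\end{equation}

Choose $d_n>1$ prime to $m$, with $d_n\equiv1$ modulo $6Np^n$ and $[d_n]_H=1+Y_1$. By Lemma \ref{inSel}, the classes ${}_cz_{m,H}$ and ${}_{d_n}z_{m,H}$ are vectors $z_n$ and $z'_n$ in $\ker M_n$. Put $\delta^{(n)}=\delta_{c,H}$. By Theorem \ref{BF}(2) and (3), there is a unit $E^{(n)}\in\Lambda^\times$ such that
$$
z_n(0)=E^{(n)}\cdot{}_cz,\qquad\delta^{(n)}(0)=\delta_c,\qquad
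\bigl(d_n^2-\xi(d_n)(1+Y_1)^2\bigr)z_n=\delta^{(n)}z'_n.
$$

\emph{The limit.} Lift $M_n$, $z_n$, $z_n'$ and $\delta^{(n)}$ to the compact ring $\Lambda[[Y]]$. Along a subsequence the lifts converge to limits $\mathbf M$, $\mathbf z$, $\mathbf z'$ and $\boldsymbol\delta$, and $E^{(n)}$ converges to a unit $E$. The ideals $J_n$ tend to zero and vanish at $Y=0$, while $d_n$ and $\xi(d_n)$ tend to $1$. Hence
\begin{gather*}
\mathbf M\mathbf z=\mathbf M\mathbf z'=0,\qquad -Y_1(2+Y_1)\mathbf z=\boldsymbol\delta\mathbf z',\\
\mathbf M(0)=M,\qquad\mathbf z(0)=E\cdot{}_cz,\qquad\boldsymbol\delta(0)=\delta_c.
\end{gather*}
By \eqref{firstorder}, the coefficient $B_k$ of $Y_k$ in $\mathbf M$ satisfies $(y_iB_kx_j)=h(\tau_k)$ over $R$.

Lemma \ref{minors} now applies with $A=\Lambda_\fQ$. It gives $\mathbf z=u\Delta(\mathbf M)$ and $\mathbf z'=u'\Delta(\mathbf M)$ with $u,u'\in\Lambda_\fQ[[Y]]$, and so $-Y_1(2+Y_1)u=\boldsymbol\delta u'$. The element $2+Y_1$ is a unit, and the prime $Y_1$ does not divide $\boldsymbol\delta$, since $\delta_c\neq0$. Therefore $\boldsymbol\delta$ divides $u$. Putting $Y=0$ proves the proposition.
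\end{proof}

Let $X(\vartheta)$ be the Pontryagin dual of the group of classes in $H^1(F_\infty,(L/\cO)(\vartheta^{-1}\varepsilon))$ which are locally trivial at every prime not above $\Sigma'$. At a prime not above $p$ the residue field of $F_\infty$ has no non-trivial $p$-extension, so unramified classes are locally trivial there. Thus $X(\vartheta)$ is the module denoted $X^{\fp_3,\fp_4}_{\fp_1,\fp_2}(F_\infty,W^*(1))$ in \cite[Theorem 6.1]{La}.

\begin{theorem}\label{mainthm}
For every $\vartheta$ satisfying Hyp(B), the $\Lambda$-module $X(\vartheta)$ is finitely generated and torsion, and
$$
\Char X(\vartheta)\text{ divides }I(\chi)L_p(\vartheta).
$$
\end{theorem}

\begin{proof}
By Shapiro's lemma, the Selmer group defining $X(\vartheta)$ lies in the image of $H^1_{S\setminus\Sigma'}(S,T^\vee(1))$ in $H^1(G_{F,S},T^\vee(1))$. By duality, $X(\vartheta)$ is therefore a subquotient of the finitely generated module $H^2_{\Sigma'}(S,T)$. The definition of the complexes gives an exact sequence
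\begin{equation}\label{last}
H^1_{\fp_4}(S,T)\xrightarrow{\loc_{\fp_3}}H^1(F_{\fp_3},T)\to H^2_{\Sigma'}(S,T)\to H^2_{\fp_4}(S,T).
\end{equation}
Fix a height one prime $\fQ$, with valuation $\ord$, and a non-zero $\alpha\in I(\chi)$.

Since $\delta_cL_p(\vartheta)\neq0$, the class ${}_cz$ is non-zero. So $\Delta(M)\neq0$ by Proposition \ref{key}. The Smith normal form of $M$ over $\Lambda_\fQ$ then shows that $H^1_{\fp_4}(S,T)_\fQ$ is free on one generator $z_0$, and that $\Delta(M)=\beta z_0$ with
$$
\ord\beta=\length H^2_{\fp_4}(S,T)_\fQ<\infty.
$$
By Lemma \ref{generic}(1) and local duality, $H^i(F_{\fp_3},R(\psi))\otimes\kappa=0$ for $i=0,2$. The local complex is perfect with Euler characteristic $-1$, so $H^1(F_{\fp_3},T)_\fQ$ is free of rank one. The non-zero map $\alpha\mathcal L$ therefore embeds it in $\Lambda_\fQ$. Using \eqref{last}, Proposition \ref{key} and Theorem \ref{BF}(4) in turn, we find
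\begin{align*}
\length X(\vartheta)_\fQ
&\leq\ord\bigl(\alpha\mathcal L(\loc_{\fp_3}z_0)\bigr)+\ord\beta\\
&\leq\ord\bigl(\alpha\mathcal L(\loc_{\fp_3}({}_cz))\bigr)-\ord\delta_c
=\ord\bigl(\alpha L_p(\vartheta)\bigr).
\end{align*}
The right hand side is finite, so $X(\vartheta)$ is torsion. As $\fQ$ and $\alpha$ were arbitrary, the divisibility follows.
\end{proof}

For Theorem \ref{thm1}, take $\vartheta=\theta^{-1}\varepsilon$. The degree of $F'_\infty/F_\infty$ is prime to $p$, so restriction identifies $H^1(F_\infty,(L/\cO)(\theta))$ with the group of equivariant homomorphisms $G_{F'_\infty}\to(L/\cO)(\theta)$. The local conditions say exactly that such a homomorphism factors through $X^{\Sigma'}_\Sigma(F'_\infty)$. Hence $X(\vartheta)\cong X^{\Sigma'}_\Sigma(F'_\infty)^\theta$, and Theorem \ref{mainthm} applies.

Finally, Hyp(B) is symmetric in $K$ and $K'$. Exchanging them shows that the module $X^{\fp_2,\fp_4}_{\fp_1,\fp_3}(F_\infty,W^*(1))$, which also appears in the statement of \cite[Theorem 6.1]{La}, is finitely generated and torsion as well.

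\begin{thebibliography}{LLZ2}

\bibitem[BT]{BT} A.~Burungale and Y.~Tian, \emph{Notes on the $p$-converse to the Gross--Zagier and Kolyvagin theorem for odd $p$, as announced by OpenAI}, arXiv:2612.09147.

\bibitem[Ca]{Ca} H.~Carayol, \emph{Formes modulaires et repr\'esentations galoisiennes \`a valeurs dans un anneau local complet}, Contemp. Math. \textbf{165} (1994), 213--237.

\bibitem[Do]{Do} K.~T.~Do, \emph{Euler systems for self-dual Hecke characters over biquadratic fields with applications}, arXiv:2610.28196.

\bibitem[EPW]{EPW} M.~Emerton, R.~Pollack and T.~Weston, \emph{Variation of Iwasawa invariants in Hida families}, Invent. Math. \textbf{163} (2006), 523--580.

\bibitem[FK]{FK} T.~Fukaya and K.~Kato, \emph{A formulation of conjectures on $p$-adic zeta functions in noncommutative Iwasawa theory}, Amer. Math. Soc. Transl. Ser. 2 \textbf{219} (2006), 1--85.

\bibitem[Gr]{Gr} G.~Gras, \emph{The Chevalley--Herbrand formula and the real abelian Main Conjecture}, J. Number Theory \textbf{248} (2023), 78--119.

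\bibitem[Hs]{Hs} M.-L.~Hsieh, \emph{Eisenstein congruence on unitary groups and Iwasawa main conjectures for CM fields}, J. Amer. Math. Soc. \textbf{27} (2014), 753--862.

\bibitem[KLZ]{KLZ} G.~Kings, D.~Loeffler and S.~L.~Zerbes, \emph{Rankin--Eisenstein classes and explicit reciprocity laws}, Camb. J. Math. \textbf{5} (2017), 1--122; arXiv:1503.02888.

\bibitem[La]{La} J.~Lamplugh, \emph{An Euler system for characters over an imaginary biquadratic field}, arXiv preprint, November 2016.

\bibitem[LLZ1]{LLZ1} A.~Lei, D.~Loeffler and S.~L.~Zerbes, \emph{Euler systems for Rankin--Selberg convolutions of modular forms}, Ann. of Math. \textbf{180} (2014), 653--771.

\bibitem[LLZ2]{LLZ2} A.~Lei, D.~Loeffler and S.~L.~Zerbes, \emph{Euler systems for modular forms over imaginary quadratic fields}, Compos. Math. \textbf{151} (2015), 1585--1625.

\bibitem[Ne]{Ne} J.~Nekov\'a\v{r}, \emph{Selmer complexes}, Ast\'erisque \textbf{310} (2006).

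\bibitem[OA1]{OA1} OpenAI, \emph{The Selmer converse for elliptic curves at every prime}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[OA2]{OA2} OpenAI, \emph{Exact Birch--Swinnerton-Dyer formula from low Selmer corank}, preprint, 2026, \texttt{github.com/openai/math}.

\bibitem[Ru]{Ru} K.~Rubin, \emph{Euler systems}, Ann. of Math. Stud. \textbf{147}, Princeton University Press, 2000.

\bibitem[TW]{TW} R.~Taylor and A.~Wiles, \emph{Ring-theoretic properties of certain Hecke algebras}, Ann. of Math. \textbf{141} (1995), 553--572.

\bibitem[Xu]{Xu} R.~Xu, \emph{Higher-rank Euler system arguments without big-image hypotheses}, arXiv:2612.43967.

\end{thebibliography}

\end{document}
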